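# Collinear triples in multiplicative subgroups from one determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Macourt, Shkredov and Shparlinski on collinear triples in multiplicative subgroups of $\mathbb F_p$. The proof counts the roots of a generalized Vandermonde determinant in one variable. It treats subgroups of all sizes at once, uses no incidence theorem, and gives a stronger estimate with small explicit constants. We also deduce their bound for exponential sums with trinomials.

## 1. Introduction

Let $p$ be a prime, $A\subseteq\mathbb F_p$ a nonempty set, $G$ a subgroup of $\mathbb F_p^*$, and $\lambda_1,\lambda_2\in\mathbb F_p^*$. Let $T_{\lambda_1,\lambda_2}(A,G)$ be the number of solutions, with nonzero denominators, of

$$
\frac{u_1-\lambda_1v_1}{u_1-\lambda_1w_1}=\frac{u_2-\lambda_2v_2}{u_2-\lambda_2w_2},
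\qquad u_1,v_1,w_1\in A,\quad u_2,v_2,w_2\in G. \tag{1}
$$

The main theorem of Macourt, Shkredov and Shparlinski [MSS, Theorem 1.2] states that, for $n=|G|\ge2$ and $\lambda\in\mathbb F_p^*$,

$$
T_{1,\lambda}(G,G)-\frac{n^6}{p}\ll
\begin{cases}
p^{1/2}n^{7/2}, & n\ge p^{2/3},\\
n^5p^{-1/2}, & p^{1/2}\log p\le n<p^{2/3},\\
n^4\log n, & n<p^{1/2}\log p.
\end{cases} \tag{2}
$$

All implied constants in this paper are absolute. We prove the following.

**Theorem 1.** *Put $m=|A|$, $n=|G|$, $M=mn$ and $K=\min(m,\,n,\,p/m,\,p/n)$. Then*

$$
-4M^2\ \le\ T_{\lambda_1,\lambda_2}(A,G)-\frac{M^3}{p}\ \le\ (3\log K+7)\,M^2 .
$$

For $A=G$ the error is $O(n^4\log 2K)$ with $K=\min(n,p/n)$. The three cases of (2) follow, respectively, from

$$
\log 2K\ll (p/n)^{1/2},\qquad \log 2K\ll\log p\le np^{-1/2},\qquad \log 2K\ll\log n .
$$

### Earlier proofs

The proof of (2) in [MSS] uses a different argument in each of three ranges.

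* Small subgroups are covered by a theorem of Shkredov [Shk].
* Large subgroups are covered by an incidence estimate of Macourt [Mac], which extends one in [MPRRS].
* The middle range uses Mit'kin's extension [Mit] of the Stepanov-method bound of Heath-Brown and Konyagin [HBK]. A further incidence bound verifies its hypothesis, and a dyadic decomposition finishes the proof.

This argument was extended to two subgroups in [MPSS, §5].

There is now a second route. Lewko [Lew], and independently Miao and Xie [MX], proved the Szemerédi–Trotter bound

$$
I(P,L)\ll (|P||L|)^{2/3}+|P|+|L|+|P||L|/p
$$

for points and lines in $\mathbb F_p^2$. Yu [Yu] explains and compares the two proofs. With a second-moment computation and a dyadic decomposition, this bound gives Theorem 1 up to constants, even when $G$ is an arbitrary set. Both proofs construct an auxiliary polynomial in three variables, pass to its squarefree part, apply a Bézout-type estimate, and treat exceptional factors separately.

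### What is new

In view of [Lew, MX], we do not claim the order of magnitude in Theorem 1 as new. Our contribution is the proof, together with the explicit constants and the inequality in Lemma 2.

That lemma compares the degree of one explicit polynomial in one variable with its number of roots. There is no auxiliary polynomial to solve for, no Bézout theorem, and no parameter to optimize. Moreover, the lemma applies at *every* integer threshold above the average number of points on a line. A telescoping identity therefore produces the asymptotic formula, with no dyadic decomposition and no division into ranges. Sections 2 and 3 contain the whole proof.

Several ingredients have precedents. The exponents $qn+r$ with $r$ small come from Stepanov's method as used in [HBK]. Linear combinations of shifted powers $(Z+a)^e$ were used by Hanson and Petridis [HP]. Replacing an auxiliary polynomial by a determinant is in the spirit of Laurent's interpolation determinants [Lau], and Wronskians have been applied to shifts of subgroups in [SSV]. The nonvanishing computation below is the one familiar from proofs of Chebotarev's theorem on roots of unity. We assume no result from these sources.

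## 2. The determinant

Let $\mathcal L$ be the set of the $p(p-1)$ lines in $\mathbb F_p^2$ that are neither horizontal nor vertical. Each has a unique equation $cy=x+z$ with $c\in\mathbb F_p^*$ and $z\in\mathbb F_p$. The number of points of $A\times G$ on this line $\ell$ is

$$
N(\ell)=|(A+z)\cap cG|\le\min(m,n).
$$

Put $\mu=M/p$. For an integer $k$, let $w(k)=1+2+\dots+k$ if $k\ge1$, and $w(k)=0$ otherwise.

**Lemma 2.** *For every integer $t$ with $\mu<t\le n$,*

$$
\sum_{\ell\in\mathcal L}w\bigl(N(\ell)-t\bigr)\le\frac{M^2}{2t}.
$$

*Proof.* For $0\le j<m$, write $j=q_jt+r_j$ with $0\le r_j<t$, and set $e_j=q_jn+r_j$. Since $\mu<t\le n$, the $e_j$ are distinct and $0\le e_j\le nj/t<p$. Define

$$
\Delta(Z)=\det\bigl((Z+a)^{e_j}\bigr)_{a\in A,\ 0\le j<m}\in\mathbb F_p[Z].
$$

Then $\deg\Delta\le\sum_j e_j\le nm^2/(2t)$.

*The determinant is nonzero.* Expand $(Z+a)^{e_j}=\sum_k a^k\binom{e_j}{k}Z^{e_j-k}$. The Cauchy–Binet formula gives

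$$
\Delta(Z)=\sum_{I}\det\bigl(a^k\bigr)_{a\in A,\,k\in I}\ \det\left(\binom{e_j}{k}\right)_{k\in I,\,0\le j<m}Z^{\sum_je_j-\sum_{k\in I}k},
$$

where $I$ runs over the $m$-element subsets of $\{0,\dots,p-1\}$. The highest power of $Z$ comes only from $I=\{0,\dots,m-1\}$. For this $I$, the first factor is the Vandermonde determinant of $A$. The second is $\prod_{i<j}(e_j-e_i)\big/\prod_{k<m}k!$, because $\binom ek$ is a polynomial in $e$ of degree $k$ with leading coefficient $1/k!$. Both factors are nonzero in $\mathbb F_p$.

*Rich lines give multiple roots.* Fix $z\in\mathbb F_p$. The rows of the determinant $\Delta(z+Y)$ are

$$
R_x=\bigl((x+Y)^{e_j}\bigr)_{0\le j<m},\qquad x\in A+z.
$$

Fix a coset $C$ of $G$, and consider the $N=|(A+z)\cap C|$ rows with $x\in C$. On $C$ the function $x^n$ has a constant value $\gamma$. So the coefficient of $Y^k$ in the $j$-th entry of $R_x$ is

$$
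\binom{e_j}{k}\gamma^{q_j}\,x^{r_j-k}.
$$

Let $d\ge1$. For $0\le k<d$, the exponent $r_j-k$ is one of the $t+d-1$ integers in $[1-d,\,t-1]$. Given any $t+d$ of our rows, we can choose $b_x\in\mathbb F_p$, one of them equal to $1$, such that $\sum_x b_xx^i=0$ for all these $t+d-1$ exponents $i$. Then $Y^d$ divides $\sum_x b_xR_x$. Thus, *among any $t+d$ of these rows, one can be made divisible by $Y^d$ by adding a linear combination of the others.*

If $N>t$, apply this with $d=N-t$ and set the altered row aside. Repeat on the remaining rows with $d=N-t-1,\dots,1$. These operations preserve the determinant and extract a factor $Y^{w(N-t)}$. Different cosets involve disjoint sets of rows, so

$$
\operatorname{ord}_{z}\Delta\ \ge\sum_{C\in\mathbb F_p^*/G}w\bigl(|(A+z)\cap C|-t\bigr).
$$

Each pair $(z,C)$ corresponds to the $n$ lines $cy=x+z$ with $c\in C$. Summing over $z$ gives

$$
\sum_{\ell\in\mathcal L}w\bigl(N(\ell)-t\bigr)\le n\deg\Delta\le\frac{M^2}{2t}.\qquad\blacksquare
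$$

## 3. Proof of Theorem 1

**The third moment.** Write $\mathbb E$ for the average over $\mathcal L$. Each point lies on $p-1$ lines of $\mathcal L$. Two distinct points lie on one such line if they differ in both coordinates, and on none otherwise. Since $(n-1)/(p-1)\le n/p$, we get

$$
\mathbb E N=\mu,\qquad \mathbb E N^2=\mu+\frac{m(m-1)n(n-1)}{p(p-1)}\le\mu+\mu^2. \tag{3}
$$

Let $\phi(x)=x^3-x$. For every integer $x$,

$$
\phi(x)\le6\sum_{i\ge1}w(x-i).
$$

Indeed, for $x\ge1$ we have $\phi(x)-\phi(x-1)=6w(x-1)$, so equality holds by telescoping. For $x\le0$ we have $\phi(x)\le0$.

Put $s=\lfloor\mu\rfloor$, take $x=N(\ell)-s$, and sum over $\ell$. Lemma 2 gives

$$
\sum_{\ell}\phi(N-s)\le3M^2\sum_{s<t\le\min(m,n)}\frac1t\le3M^2(1+\log K). \tag{4}
$$

The last step uses $s+1\ge\max(1,\mu)$ and $K=\min(m,n)/\max(1,\mu)\ge1$.

Next, $\phi(N)-\phi(N-s)=3sN^2-3s^2N+s^3-s$. By (3), the average of this is at most

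$$
3s(\mu+\mu^2)-3s^2\mu+s^3=\mu^3-(\mu-s)^3+3s\mu\le\mu^3+3\mu^2 .
$$

Multiplying by $|\mathcal L|\le p^2$ and adding (4), we obtain

$$
\sum_\ell (N^3-N)\le\frac{M^3}{p}+(3\log K+6)M^2. \tag{5}
$$

**The upper bound.** Let $P=A\times G$ and $P'=\lambda_1A\times\lambda_2G$. By (1), $T=T_{\lambda_1,\lambda_2}(A,G)$ counts the triples $(U,V,W)\in P\times P'\times P'$ such that $U$ and $W$ differ in both coordinates and $V$ lies on the line $UW$. At most $M^2$ of them have $V=W$. With $N'(\ell)=|\ell\cap P'|$, it follows that

$$
T\le M^2+\sum_\ell N\cdot N'(N'-1).
$$

The map $(x,y)\mapsto(\lambda_1x,\lambda_2y)$ permutes $\mathcal L$, so the values of $N'$ are a permutation of those of $N$. Also, $x(x-1)$ is nondecreasing on the nonnegative integers. By the rearrangement inequality, the last sum is therefore at most

$$
\sum_\ell N^2(N-1)\le\sum_\ell(N^3-N).
$$

Now (5) gives the upper bound.

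**The lower bound.** Fix $U\in P$. At least $(m-1)(n-1)$ points of $P'$ differ from $U$ in both coordinates. They are distributed among the $p-1$ lines of $\mathcal L$ through $U$. Every ordered pair $V,W$ of them on the same line, with $V=W$ allowed, gives a solution. By Cauchy–Schwarz,

$$
T\ge M\,\frac{(m-1)^2(n-1)^2}{p}\ge\frac{M^3}{p}\Bigl(1-\frac2m-\frac2n\Bigr)\ge\frac{M^3}{p}-4M^2.\qquad\blacksquare
$$

## 4. Trinomial sums

For completeness we deduce the other theorem of [MSS], in the sharper form stated in [MPSS, §6]. The initial averaging is that of [MSS]. After it, no general estimate for trilinear sums is needed. Write $\mathbf e_p(x)=\exp(2\pi ix/p)$.

**Corollary 3.** *Let $\Psi(X)=aX^{k_1}+bX^{k_2}+cX^{k_3}$ with $a,b,c\in\mathbb F_p^*$, and let $\chi$ be a multiplicative character of $\mathbb F_p^*$. Put*

$$
d_i=\gcd(k_i,p-1),\qquad f=d_3,\qquad g=\frac{d_1}{\gcd(d_1,f)},\qquad h=\frac{d_2}{\gcd(d_2,f)}.
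$$

*If $f\ge g\ge h$, then*

$$
S:=\sum_{x\in\mathbb F_p^*}\chi(x)\,\mathbf e_p(\Psi(x))\ll p^{7/8}f^{1/8}\max\Bigl(1,\frac{p\log p}{gh}\Bigr)^{1/8}.
$$

With $Q=(p\log p)^{1/2}$, the maximum is at most $\max(1,Q/g)\max(1,Q/h)$. Substituting this product gives exactly the three cases of [MSS, Theorem 1.5].

*Proof.* Let $\Gamma_1,\Gamma_2\le\mathbb F_p^*$ have orders $d_1,d_2$. Let $F,G,H$ be the images of $\mathbb F_p^*,\Gamma_1,\Gamma_2$ under $x\mapsto x^{k_3}$. Their orders are $(p-1)/f$, $g$ and $h$, and $G,H\subseteq F$.

Put $\sigma=S/(p-1)$. Replacing $x$ by $xyz$ and averaging gives

$$
\sigma=\mathbb E_{x\in\mathbb F_p^*}\,\mathbb E_{y\in\Gamma_1,\,z\in\Gamma_2}\ \alpha_x(y)\,\beta_x(z)\,\mathbf e_p\bigl(c(xyz)^{k_3}\bigr),
$$

where $\alpha_x(y)=\chi(xy)\mathbf e_p(b(xy)^{k_2})$ and $\beta_x(z)=\chi(z)\mathbf e_p(a(xz)^{k_1})$ have modulus $1$. Apply Hölder's inequality in $x$, and then Cauchy–Schwarz twice to remove $\alpha_x$ and $\beta_x$. This gives

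$$
\begin{aligned}
|\sigma|^4&\le\mathbb E_{x\in F}\,\mathbb E_{y,y'\in G}\,\mathbb E_{z,z'\in H}\ \mathbf e_p\bigl(cx(y'-y)(z'-z)\bigr)\\
&=\mathbb E_{x\in F}\,\mathbb E_{y\in G}\,\mathbb E_{z\in H}\ \mathbf e_p\bigl(cx(1-y)(1-z)\bigr),
\end{aligned}
$$

where we absorbed $y'z'\in F$ into $x$.

The terms with $y=1$ or $z=1$ contribute at most $2/h$. For $u\ne0$, let $\nu(u)$ count the pairs $(y,z)\in G\times H$ with $(1-y)(1-z)=u$. Apply Cauchy–Schwarz in $x$, extend the sum to $\mathbb F_p$, and use Parseval's identity:

$$
|\sigma|^8\ll\frac1{h^2}+\frac1{|F|g^2h^2}\sum_{x\in\mathbb F_p}\Bigl|\sum_{u\ne0}\nu(u)\mathbf e_p(cxu)\Bigr|^2
\ll\frac1{h^2}+\frac{f}{g^2h^2}\sum_{u\ne0}\nu(u)^2 .
$$

The last sum counts the solutions of

$$
\frac{1-y}{1-y'}=\frac{1-z'}{1-z},\qquad y,y'\in G\setminus\{1\},\quad z,z'\in H\setminus\{1\}.
$$

Multiply the numerator and denominator on the left by any $u_1\in G$, and those on the right by any $u_2\in H$. This produces distinct solutions of (1), so by Theorem 1,

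$$
gh\sum_{u\ne0}\nu(u)^2\le T_{1,1}(G,H)\ll \frac{g^3h^3}{p}+g^2h^2\log p .
$$

Hence

$$
|\sigma|^8\ll\frac1{h^2}+\frac fp+\frac{f\log p}{gh}.
$$

Since $f\ge g$, the first term is absorbed by the third, and the result follows. $\blacksquare$
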